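\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[text={15cm,24cm},top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Riesz means on manifolds without conjugate points]{Riesz means of the counting function on manifolds without conjugate points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mroz and Strohmaier gained a factor $(\log\lambda)^{k+1}$ in the remainder of the $k$-th Riesz mean of the local counting function, on closed manifolds of non-positive curvature and on closed surfaces without conjugate points. We give a short proof of their theorem. One pointwise inequality replaces the Tauberian theorems and the induction on $k$, and the long time estimate that it requires is proved in full. The argument covers every real $k\geq0$ and every closed manifold without conjugate points.
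\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $d\geq2$, and $\Delta\geq0$ is its Laplace operator. Choose an orthonormal basis $(\varphi_j)$ of $L^2(M)$ with $\Delta\varphi_j=\lambda_j^2\varphi_j$ and $\lambda_j\geq0$. The local counting function and its Riesz mean of order $k\geq0$ are
\[
N_x(\lambda)=\sum_{\lambda_j<\lambda}|\varphi_j(x)|^2,\qquad
R_kN_x(\lambda)=\sum_{\lambda_j<\lambda}\Big(1-\frac{\lambda_j}{\lambda}\Big)^k|\varphi_j(x)|^2 .
\]
For $k>0$ the second sum equals $k\lambda^{-1}\int_0^\lambda(1-\tau/\lambda)^{k-1}N_x(\tau)\,\dd\tau$.

Two classical facts hold on every such manifold, uniformly in $x$. The first is the local Weyl law $N_x(\lambda)=(2\pi)^{-d}\omega_d\lambda^d+O(\lambda^{d-1})$, where $\omega_d$ is the volume of the Euclidean unit ball (see \cite{Hor68}). We shall only use $N_x(\lambda)=O(\lambda^d)$. The second is the expansion of the mollified counting function \cite{DG,Ivrii}: if the Fourier transform of $\rho\in\mathcal S(\R)$ equals $1$ near $0$ and is supported in a sufficiently small interval, then
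\begin{equation}\label{mollified}
\rho*N_x(\lambda)=\sum_{i=0}^{d}a_i(x)\lambda^{d-i}+O(\lambda^{-1}),\qquad\lambda\to+\infty .
\end{equation}
This defines the densities $a_i$. They are explicit: $\Gamma(1+\frac{d-i}2)\,a_i(x)$ is the coefficient of $t^{(i-d)/2}$ in the small time expansion of the heat kernel at $(x,x)$; see \cite{DG,Fulling}.

For integers $k<d$, the expansion of $R_kN_x$ on a general manifold has remainder $O(\lambda^{d-k-1})$; see \cite{Hor68,Saf87}. For $k=0$, B\'erard \cite{Berard} gained a factor $\log\lambda$ when the curvature is non-positive, and also when $d=2$ and there are no conjugate points. Bonthonneau \cite{Bon} later showed that the absence of conjugate points suffices in every dimension. For the first Riesz mean of the counting function of a hyperbolic surface, Hejhal \cite{Hejhal} gained $(\log\lambda)^2$. Mroz and Strohmaier \cite{MS} then obtained the gain $(\log\lambda)^{k+1}$ under B\'erard's hypotheses. We prove their theorem in the following form, in which $z!$ stands for $\Gamma(z+1)$.

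\begin{thm}\label{main}
Suppose that $(M,g)$ has no conjugate points, as is the case when its sectional curvature is non-positive. Then for every real $k\geq0$, uniformly in $x$ as $\lambda\to+\infty$,
\begin{equation}\label{result}
R_kN_x(\lambda)=\sum_{i=0}^{d}\frac{k!\,(d-i)!}{(d-i+k)!}\,a_i(x)\lambda^{d-i}
+O\Big(\frac{\lambda^{d-k-1}}{(\log\lambda)^{k+1}}+\frac{\log\lambda}{\lambda}\Big).
\end{equation}
In particular, for $k\in\{0,\dots,d-1\}$ the sum may be stopped at $i=k+1$, with remainder $O(\lambda^{d-k-1}(\log\lambda)^{-k-1})$. For $k\geq d$ the remainder in \eqref{result} is $O(\lambda^{-1+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

The last two assertions are those of \cite[Theorem 0.1]{MS}, and they are immediate from \eqref{result}. By uniformity, all three may be integrated over $M$.

The proof in \cite{MS} quotes B\'erard's long time parametrix and estimates its terms as oscillatory integrals involving regularised powers. It then applies a Fourier Tauberian theorem of Safarov \cite{Saf01} to treat $k=0$, and raises the order one step at a time with a second result of Safarov \cite{Saf87}. Two observations shorten this. First, smoothing $s_+^k$ at scale $1/T$ causes an error of height $T^{-k}$ and width $T^{-1}$. Since $\dd N_x$ is a positive measure, a single majorant of this error produces the factor $T^{-k-1}$, for any $k$. Second, any power saving in $\lambda$ is enough for the smoothed sums. If the parametrix is written with Euclidean Fourier multipliers, absolute values give such a saving for all terms but the first, and the first needs only the decay of the Fourier transform of the sphere. In this form the parametrix is also quick to construct, so we do not quote it.

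The tools themselves are classical. Band-limited majorants go back to Beurling and Selberg (see \cite{Vaaler}), and Littmann \cite{Littmann} found the extremal ones for truncated integer powers; a crude version suffices here. The parametrix is Hadamard's, arranged much as in \cite[Section 17.4]{Hor85}. Its use on the universal cover up to times $T\sim\log\lambda$ is B\'erard's idea, and estimates of the type of Proposition~\ref{key} underlie \cite{Berard}, \cite{MS} and the exposition in \cite{Sogge}. The comparison of two smoothing scales is taken from \cite{MS}. The weaker geometric hypothesis rests on a Riccati argument that goes back to Hopf and Green \cite{Green}, and whose relevance was pointed out in \cite{Bon}. For a general Fourier Tauberian theorem for Riesz means, including non-integer orders, see Frank and Larson \cite{FL}.

\section{Proof and the main estimate}

We write $\hat\psi(t)=\int\psi(s)e^{-ist}\,\dd s$, $\jb s=1+|s|$, and
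\[
\psi*\dd N_x(\lambda)=\sum_j\psi(\lambda-\lambda_j)|\varphi_j(x)|^2 .
\]
The constants $C$ may change from line to line, but never depend on $x$, $\lambda$ or $T$. The hypothesis on $M$ enters only through the following estimate, in which $b=(2\pi)^{-d}d\,\omega_d$.

\begin{prop}\label{key}
Let $\lambda,T\geq1$, and let $\psi\in\mathcal S(\R)$ satisfy $\supp\hat\psi\subset[-T,T]$. Then
\[
\big|\psi*\dd N_x(\lambda)-b\,\hat\psi(0)\lambda^{d-1}\big|\leq Ce^{CT}\|\hat\psi\|_{C^{d+1}}\,\lambda^{d-3/2},
\]
with $C$ depending only on $(M,g)$.
\end{prop}

We deduce the theorem first and prove the proposition afterwards.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix a real valued $\rho$ as in \eqref{mollified} with $\supp\hat\rho\subset[-1,1]$. Let $\chi(s)=s^k$ for $s>0$ and $\chi(s)=0$ for $s\leq0$, and put $h=\chi-\chi*\rho$. Then
\begin{equation}\label{split}
\lambda^kR_kN_x(\lambda)=\chi*\dd N_x(\lambda)=(\chi*\rho)*\dd N_x(\lambda)+h*\dd N_x(\lambda).
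\end{equation}
The first term on the right equals $\rho*N_x(\lambda)$ if $k=0$, and $k\int_{-\infty}^\lambda(\lambda-\tau)^{k-1}\rho*N_x(\tau)\,\dd\tau$ if $k>0$. The function $\rho*N_x$ decays rapidly at $-\infty$. On $\tau>0$ we insert \eqref{mollified}, with remainder $O(\jb\tau^{-1})$, and evaluate the Beta integrals. This gives $\lambda^k$ times the sum in \eqref{result}, with error $O(\lambda^{k-1}\log\lambda)$. It remains to show that
\begin{equation}\label{goal}
h*\dd N_x(\lambda)=O\big(\lambda^{d-1}(\log\lambda)^{-k-1}\big).
\end{equation}

Away from $0$, the distribution $\hat\chi$ is smooth and homogeneous of degree $-k-1$. Hence all derivatives of positive order of $\hat h=(1-\hat\rho)\hat\chi$ are integrable, and the locally bounded function $h$ decays rapidly. It therefore has a majorant
\[
\beta\geq|h|,\qquad\beta\in\mathcal S(\R),\qquad\supp\hat\beta\subset[-1,1].
\]
Indeed, take $\beta(s)=\sum_{m\in\Z}\eta(s-m)^2\sup_{[m,m+1]}|h|$, where $\hat\eta$ is an even non-negative bump function supported in $[-\frac12,\frac12]$, scaled so that $\eta\geq1$ on $[0,1]$.

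For $T\geq1$ let $\rho_T(s)=T\rho(Ts)$. By homogeneity, $(\chi-\chi*\rho_T)(s)=T^{-k}h(Ts)$. Thus $h$ differs from $\chi*(\rho_T-\rho)$ by at most $T^{-k}\beta(Ts)$, that is,
\begin{equation}\label{sandwich}
\psi_-\leq h\leq\psi_+,\qquad\text{where}\quad\psi_\pm(s)=\chi*(\rho_T-\rho)(s)\pm T^{-k}\beta(Ts).
\end{equation}
We have
\[
\hat\psi_\pm(t)=\big(\hat\rho(t/T)-\hat\rho(t)\big)\hat\chi(t)\pm T^{-k-1}\hat\beta(t/T),
\]
and the first summand vanishes on a neighbourhood of $0$ that does not depend on $T$. So $\hat\psi_\pm$ is smooth, supported in $[-T,T]$ and bounded in $C^{d+1}$ uniformly in $T$, and $\hat\psi_\pm(0)=\pm T^{-k-1}\hat\beta(0)$. Convolve \eqref{sandwich} with the positive measure $\dd N_x$ and apply Proposition~\ref{key} to $\psi_\pm$. The result is
\[
|h*\dd N_x(\lambda)|\leq b\,\hat\beta(0)\,T^{-k-1}\lambda^{d-1}+Ce^{CT}\lambda^{d-3/2}.
\]
The choice $T=(\log\lambda)/(4C)$ gives \eqref{goal}.
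\end{proof}

We turn to the proposition. From now on $T\geq 1$, and $X\lesssim Y$ means $|X|\leq Ce^{CT}Y$.

Identify $T_xM$ with $\R^d$ by an orthonormal frame. As there are no conjugate points, $\exp_x:\R^d\to M$ is a covering map. Let $g_{ij}(v)$ be the pulled back metric, $\Theta=(\det g_{ij})^{1/2}$ its volume density, and $\tD=-\Theta^{-1}\sum\partial_i\,\Theta g^{ij}\partial_j$ its Laplace operator. Then $\Theta(0)=1$, the distance from $0$ to $v$ is $|v|$, and $\sum_jg^{ij}v_j=v_i$ by Gauss's lemma.

Call a smooth function on $\R^d$ \emph{tame} if each of its derivatives, of any order $m\geq0$, is bounded by $C_me^{C_m|v|}$, uniformly in $x$ and the frame. Sums, products and derivatives of tame functions are tame.

\begin{lem}\label{geometry}
The functions $g^{ij}$ and $\Theta^{\pm1/2}$ are tame. For every $y\in M$, the number of $v$ with $\exp_xv=y$ and $|v|\leq T$ is $\lesssim1$.
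\end{lem}

\begin{proof}
Let $\Phi$ be the time one geodesic flow on the compact unit ball bundle of $M$. By the chain rule, composition with $\Phi$ multiplies $C^m$ norms by at most a constant $C_m$. For an integer $q>|v|$, the point $\exp_xv$ is the base point of $\Phi^q(x,v/q)$. Taking $q=\lfloor|v|\rfloor+1$, we see that $f\circ\exp_x$ is tame for every $f\in C^\infty(M)$. Since $g$ is a finite sum of tensors $f_0\,\dd f_1\,\dd f_2$, the $g_{ij}$ are tame. The first claim will therefore follow from a bound $\Theta\geq C^{-1}e^{-C|v|}$.

Choose $\kappa>0$ with $\mathrm{Ric}\geq-(d-1)\kappa^2$. For a unit vector $\omega$, the function $J(r)=r\,\Theta(r\omega)^{1/(d-1)}$ is positive for all $r>0$, and it satisfies Bishop's inequality $J''\leq\kappa^2J$ (see \cite[Section III.4]{Chavel}). The inequality says that $e^{-2\kappa r}(e^{\kappa r}J)'$ is non-increasing. If this quantity were negative at some point, $e^{\kappa r}J$ would tend to $-\infty$. Hence $e^{\kappa r}J$ is non-decreasing. Since $\Theta$ is bounded below on $|v|\leq1$ by compactness, the required bound follows.

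Let $\ell>0$ be the injectivity radius of $M$. The Riemannian balls of radius $\ell$ about the points $v$ in the second claim are disjoint, and their volumes are bounded below. They lie in $\{|v|\leq T+\ell\}$, whose volume is $\lesssim1$ because $\Theta$ is tame.
\end{proof}

For a smooth even function $f$ on $\R$ of polynomial growth, put
\[
Kf(v)=(2\pi)^{-d}\int_{\R^d}f(|\xi|)e^{iv\cdot\xi}\,\dd\xi,\qquad
Df(\tau)=-\frac{f'(\tau)}{2\tau}=-\frac12\int_0^1f''(s\tau)\,\dd s,
\]
where $Kf$ is understood as a tempered distribution. The function $Df$ is again smooth and even. Iterating the two expressions for $D$ gives
\begin{equation}\label{Dbound}
|D^lf(\tau)|\leq C_l\,\tau^{-l}\sum_{m\leq l}|f^{(m)}(\tau)|\quad(\tau\geq1),\qquad
\sup_{[0,1]}|D^lf|\leq\sup_{[0,1]}|f^{(2l)}| .
\end{equation}

The next lemma is an approximate Poisson summation formula. We fix $n=3d+1$.

\begin{lem}\label{poisson}
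There are tame functions $u_0,\dots,u_n$, with $u_0(0)=1$, such that for every even $f\in\mathcal S(\R)$ with $\supp\hat f\subset[-T,T]$,
\[
\sum_jf(\lambda_j)|\varphi_j(x)|^2-\sum_{\substack{\exp_xv=x\\|v|\leq T}}\ \sum_{l=0}^nu_l(v)\,(KD^lf)(v)\ \lesssim\ \|\hat f\|_\infty .
\]
\end{lem}

\begin{proof}
Let $E_l(t)=KD^l\cos(t\tau)$, where $D^{-1}\cos(t\tau)$ means $-2\int_0^\tau s\cos(ts)\,\dd s$. Let $\Delta_0\geq0$ be the Euclidean Laplace operator. From $D^l(\tau^2f)=\tau^2D^lf-lD^{l-1}f$ and $\nabla_\xi f(|\xi|)=-2\xi\,Df(|\xi|)$ we get, for $l\geq0$,
\begin{equation}\label{rules}
(\partial_t^2+\Delta_0)E_l=lE_{l-1},\qquad\nabla E_l=-\tfrac12\,vE_{l-1}.
\end{equation}
The Cauchy data at $t=0$ are $(\delta_0,0)$ for $E_0$, and zero for $E_l$ with $l\geq1$. By finite propagation speed in $\R^d$ and induction, $E_l(t)$ is supported in $|v|\leq|t|$ for all $l\geq0$. Moreover, $D^n\cos(t\tau)\lesssim\jb\tau^{-n}$ for $|t|\leq T$ by \eqref{Dbound}, so $\|E_n(t)\|_{C^{2d}}\lesssim1$.

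By \eqref{rules} and Gauss's lemma, $\sum_jg^{ij}\partial_jE_l=\partial_iE_l$. For smooth $u$ the product rule therefore gives
\begin{align*}
(\partial_t^2+\tD)(uE_l)&=(\tD u)E_l+u\,(\partial_t^2+\Delta_0)E_l-(2\nabla u+u\nabla\log\Theta)\cdot\nabla E_l\\
&=(\tD u)E_l+\Theta^{-1/2}\big[(l+v\cdot\nabla)(\Theta^{1/2}u)\big]E_{l-1}.
\end{align*}
Define
\[
u_0=\Theta^{-1/2},\qquad u_l(v)=-\Theta(v)^{-1/2}\int_0^1s^{l-1}(\Theta^{1/2}\tD u_{l-1})(sv)\,\dd s .
\]
These functions are tame by Lemma~\ref{geometry}. For $u=u_l$ the square bracket above is $0$ if $l=0$, and $-\Theta^{1/2}\tD u_{l-1}$ if $l\geq1$. Hence the sum over $l$ telescopes:
\[
(\partial_t^2+\tD)\sum_{l=0}^nu_lE_l=(\tD u_n)E_n .
\]

Let $Pw(y)=\sum_{\exp_xv=y}w(v)$. This push-forward extends to compactly supported distributions, and satisfies $\Delta P=P\tD$ and $P\delta_0=\delta_x$. Thus $U(t)=P\sum_{l=0}^nu_lE_l(t)$ solves the wave equation on $M$ with Cauchy data $(\delta_x,0)$ and source $W(t)=P\big((\tD u_n)E_n(t)\big)$. By Duhamel's formula,
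\begin{equation}\label{duhamel}
U(t)-\cos(t\sqrt\Delta)\,\delta_x=\int_0^t\frac{\sin((t-s)\sqrt\Delta)}{\sqrt\Delta}\,W(s)\,\dd s .
\end{equation}
For $|s|\leq T$, Lemma~\ref{geometry} and the bound on $E_n$ give $\|(1+\Delta)^dW(s)\|_{L^2}\lesssim1$. The operator under the integral commutes with $\Delta$ and has norm at most $|t-s|$ on $L^2(M)$. By Sobolev's inequality on $M$, the right side of \eqref{duhamel} is therefore a continuous function of size $\lesssim1$ for $|t|\leq T$.

Now multiply \eqref{duhamel} by $\hat f(t)/2\pi$ and integrate in $t$. Since $f$ is even, the left side becomes the smooth function $P\sum_lu_l\,KD^lf-f(\sqrt\Delta)\delta_x$, with each $KD^lf$ supported in $|v|\leq T$. Evaluation at $x$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
We may assume that $\|\hat\psi\|_{C^{d+1}}=1$. Integration by parts gives $\psi^{(m)}(s)\lesssim\jb s^{-d-1}$ for each $m$. Apply Lemma~\ref{poisson} to
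\[
f(\tau)=\psi(\lambda-\tau)+\psi(\lambda+\tau),
\]
for which $\|\hat f\|_\infty\leq2$. The spectral sum in the lemma differs from $\psi*\dd N_x(\lambda)$ by
\[
\sum_j\psi(\lambda+\lambda_j)|\varphi_j(x)|^2\lesssim\sum_j\jb{\lambda_j}^{-d-1}|\varphi_j(x)|^2\leq C,
\]
because $N_x(\tau)=O(\tau^d)$.

In the double sum, the number of terms and the coefficients $u_l(v)$ are $\lesssim1$ by Lemma~\ref{geometry}. For $\tau\geq0$ we have $f^{(m)}(\tau)\lesssim\jb{\lambda-\tau}^{-d-1}$, and so
\begin{equation}\label{moments}
\int_0^\infty|f^{(m)}(\tau)|\,\tau^p\,\dd\tau\lesssim\lambda^p\qquad(0\leq p\leq d-1).
\end{equation}
There are three kinds of terms.

If $l\geq1$, then \eqref{Dbound} and \eqref{moments} give
\[
|KD^lf(v)|\leq b\int_0^\infty|D^lf(\tau)|\,\tau^{d-1}\,\dd\tau\lesssim\lambda^{d-2}.
\]

If $l=0$ and $v\neq0$, then $|v|$ is at least the injectivity radius of $M$. Since $d\geq2$, we have the standard bound $|\int_{S^{d-1}}e^{i\tau v\cdot\omega}\,\dd\omega|\leq C|\tau v|^{-1/2}$. Hence
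\[
|Kf(v)|\leq C\int_0^\infty|f(\tau)|\,\tau^{d-3/2}\,\dd\tau\lesssim\lambda^{d-3/2}.
\]

The one remaining term is $Kf(0)=b\int_0^\infty f(\tau)\tau^{d-1}\,\dd\tau=b\int_\R\psi(s)|\lambda-s|^{d-1}\,\dd s$. As $\big||\lambda-s|^{d-1}-\lambda^{d-1}\big|\leq C\lambda^{d-2}\jb s^{d-1}$, it satisfies
\[
Kf(0)-b\,\hat\psi(0)\lambda^{d-1}\lesssim\lambda^{d-2}.
\]
Adding these estimates proves the proposition.
\end{proof}

\end{document}
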